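# Effective scenario paths in multistage distributionally robust optimization: an exact stagewise test for all convex ambiguity sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scenario path is *effective* if forcing its probability to zero lowers the optimal value. For total variation balls, Rahimian, Bayraksan and Homem-de-Mello gave a stagewise test for effectiveness that can leave paths undecided. We give a stagewise test that is necessary and sufficient for arbitrary closed convex ambiguity sets. We also show that conditional effectiveness along a path is always sufficient but is not necessary, and we prove a sharp lower bound on the resulting drop in value. For total variation balls and scalar states, our test classifies all paths with nearly linear work. For unrestricted state dimension, the classification problem is P-hard even when a saddle point is given.

## 1. Known results and contributions

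Effective scenarios were introduced for two-stage problems in [1], together with sufficient conditions for total variation (TV) balls. Zhou and Bayraksan [3] linked effectiveness to worst-case probabilities under distance-based ambiguity and gave sufficient conditions for Wasserstein balls. Da Costa and Leclère [4] observed that an effective scenario is charged by some optimal dual solution.

To my knowledge, the best result on multistage *paths* is Theorem 1 of Rahimian, Bayraksan and Homem-de-Mello [2]. It concerns polyhedral problems with TV balls, and its proof gives two implications:

- If every realization on a path is *identifiably conditionally effective*, the path is effective.
- If some realization is *identifiably conditionally ineffective*, the path is ineffective.

"Identifiably" means that the sufficient conditions of [1] apply. By [2, Lemma 1], they apply only when the realization has positive probability in all conditional worst-case distributions, or zero probability in all of them. The theorem is stated as an equivalence, but, as its authors note, some paths can remain undecided. They list other ambiguity sets as future work.

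This paper proves the following.

1. **An exact test (Theorem 1).** For all closed convex ambiguity sets, a path is effective if and only if each of its edges passes a one-step test. The test uses sets of prices computed in one forward pass. Arbitrary sets of paths are also characterized.
2. **The scope of the conditional test (Section 5).** Conditional effectiveness along a path implies effectiveness, without the assumptions "identifiably" and "TV". The converse fails for every ambiguity set whose members do not all have the same support. In particular, the "only if" part of [2, Theorem 1] is false when read literally.
3. **A sharp quantitative bound (Theorem 2)** on the drop in optimal value.
4. **A complete explicit test for scalar states (Theorem 3).** For TV balls on a tree with $N$ nodes, it uses four one-stage optimizations per node and $O(N\log^2N)$ further operations.
5. **A hardness result (Theorem 4).** For unrestricted state dimension, exact classification is P-hard even for TV balls.

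The underlying minimax duality is standard [4, 5], and Lemmas 1 and 2 below are direct consequences of it. Backward recursions for the dual value functions appear in [4]. The new ingredient is a forward recursion that describes *all* dual optimal distributions node by node.

## 2. Model

Consider a finite tree with root $r$, and let $C(v)$ be the set of children of $v$. A scenario path is identified with its leaf. Each non-leaf node $v$ has a nonempty closed convex set $P_v$ of probability vectors on $C(v)$. The TV case is
$$P_v=\{p:\tfrac12\|p-q\|_1\le\gamma\},$$
where the nominal distribution $q$ and the radius $\gamma\in[0,1]$ may depend on $v$.

Node $v$ receives a finite-dimensional state $s$, passes a state $x$ to its children, and pays $f_v(s,x)\in\mathbb R\cup\{+\infty\}$. The incoming state space of the root is $\{0\}$. Let $E_v$ and $K_v$ be the projections of $\operatorname{dom}f_v$ on $s$ and on $x$. We assume:

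- **(A1)** Each $f_v$ is proper and convex, and $K_v$ is bounded.
- **(A2)** $K_v\subseteq E_c$ for $c\in C(v)$ (relatively complete recourse).
- **(A3)** Either all $f_v$ are polyhedral, or $K_v\subseteq\operatorname{int}E_c$ for every edge $(v,c)$.

The polyhedral model of [2] is included by taking the state to be the decision history. The sets $P_v$ need not be polyhedral.

The value functions are
$$Q_v(s)=\inf_{x:\,f_v(s,x)<\infty}\Big\{f_v(s,x)+\max_{p\in P_v}\sum_{c\in C(v)}p_cQ_c(x)\Big\},\tag{1}$$
with no second term at a leaf. A proper convex function is bounded below on bounded sets, so by induction $Q_v$ is proper and convex with domain $E_v$. The optimal value is $V=Q_r(0)$.

As in [2], fix a policy $(x_v)$ that attains the infimum in (1) at every node. Let $s_v$ be the state it sends to $v$, and put $z_v=Q_v(s_v)$.

**Removal.** For a set $S$ of non-root nodes, let
$$P_v^S=\{p\in P_v:p_c=0\text{ for all }c\in S\cap C(v)\}.$$
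Call $S$ *removable* if all these sets are nonempty. They then define $Q_v^S\le Q_v$ and $V^S\le V$ through (1). A removable set is *effective* if $V^S<V$, and *ineffective* otherwise. We write $c$ for $\{c\}$.

Non-removable sets are declared effective by convention in [2], so only removable sets need a test. For a TV ball, $c$ is removable exactly when it has a sibling and $q_c\le\gamma$.

Following [2], an edge $(v,c)$ is *conditionally effective* if $c$ is not removable or
$$\delta(v,c):=z_v-Q_v^c(s_v)>0.$$

**Strategies.** A *strategy* $\kappa$ selects $\kappa^v\in P_v$ at each non-leaf node. Let $J_v^\kappa$ be given by (1) with each $P_u$ replaced by $\{\kappa^u\}$. It is proper and convex, has domain $E_v$, and satisfies $J_v^\kappa\le Q_v$.

A strategy *reaches* a node if it gives that node positive probability. It is *least favourable* if $J_r^\kappa(0)=V$.

## 3. The exact test

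The test uses three objects evaluated at the fixed optimal policy:
$$F_v=\operatorname*{argmax}_{p\in P_v}\sum_cp_cz_c,\qquad G_v=\partial f_v(s_v,x_v),\qquad D_v=\partial Q_v(s_v).$$
We call the elements of $D_v$ *prices*. At a non-leaf node $v$, a *local solution for $\pi$* is a tuple $(p,(\pi_c)_{c\in C(v)})$ with
$$p\in F_v,\qquad \pi_c\in D_c,\qquad\Big(\pi,\,-\sum_cp_c\pi_c\Big)\in G_v.\tag{2}$$
For a set $W$, let $R_v(W)$ be the set of vectors $p$ that occur in a local solution for some $\pi\in W$.

Define sets $W_v\subseteq D_v$ from the root forward. Put $W_r=\{0\}$, and for $c\in C(v)$ put
$$W_c=\{\pi_c:\ (p,(\pi_j))\text{ is a local solution at }v\text{ for some }\pi\in W_v,\text{ and }p_c>0\}.\tag{3}$$

Call the edge $(v,c)$ **price-effective** if $p_c>0$ for every $p\in R_v(W_v)$.

**Theorem 1.** Assume (A1)–(A3).

**(a)** For every non-leaf node $v$,
$$R_v(W_v)=\{\kappa^v:\ \kappa\text{ is least favourable and reaches }v\}.$$

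**(b)** A removable node, in particular a removable scenario path, is effective if and only if every edge from the root to it is price-effective.

**(c)** Let $S$ be removable, and define sets $D_v^S$ from the leaves backward:

- $D_v^S=\emptyset$ if $v\in S$;
- $D_v^S=D_v$ if $v\notin S$ is a leaf;
- otherwise, $D_v^S$ is the set of $\pi$ that have a local solution with $\pi_c\in D_c^S$ whenever $p_c>0$.

Then $S$ is effective if and only if $D_r^S=\emptyset$.

The test in (b) uses only the nodes on the path and their children.

## 4. Proof of Theorem 1

We use two standard results.

*Minimax theorem* [6]. Let $X$ and $M$ be nonempty convex sets, with $M$ compact. Let $L:X\times M\to\mathbb R$ be convex in its first argument and continuous and concave in its second. Then $\inf_X\max_ML=\max_M\inf_XL$.

*Subdifferential calculus* [7, §19 and Theorems 23.4, 23.8, 23.10]. Sums and partial minimization preserve polyhedrality. A proper convex function has a subgradient at each interior point of its domain, and at every point of its domain if it is polyhedral. The subdifferential of a sum is the sum of the subdifferentials if the relative interiors of the domains meet, or if all summands are polyhedral and their domains meet.

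**Lemma 1.** For every node $v$, nonempty convex $B\subseteq E_v$ and vector $\pi$,
$$\inf_{s\in B}\,[Q_v(s)-\pi\cdot s]=\max_\kappa\,\inf_{s\in B}\,[J_v^\kappa(s)-\pi\cdot s].$$

*Proof.* A strategy started at $v$ gives each node $u$ of the subtree of $v$ a probability $\mu_u$. The set $M$ of these vectors is compact, being a continuous image of the set of strategies. It is described by
$$\mu\ge0,\qquad\mu_v=1,\qquad(\mu_c)_{c\in C(u)}\in\mu_uP_u\ \text{ for non-leaf }u.$$
Hence it is convex.

Let $X$ be the convex set of pairs consisting of an initial state $s\in B$ and a policy on the subtree with all costs finite. On $X\times M$ put $L=\sum_u\mu_uf_u-\pi\cdot s$, with each $f_u$ evaluated along the policy.

Policies and strategies in disjoint subtrees can be chosen independently. Therefore, for fixed $s$, induction from the leaves gives
$$\inf_{\text{policies}}\max_{M}L=Q_v(s)-\pi\cdot s,\qquad \inf_{\text{policies}}L=J_v^\kappa(s)-\pi\cdot s,$$
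where in the second identity $\mu$ is induced by $\kappa$. Now apply the minimax theorem. ∎

In particular, least favourable strategies exist.

**Lemma 2.** A removable set $S$ is ineffective if and only if some least favourable strategy reaches no node of $S$.

*Proof.* Apply Lemma 1 at the root with the sets $P_v^S$. It shows that $V^S=V$ exactly when some least favourable $\kappa$ has $\kappa^v\in P_v^S$ for all $v$. Such a strategy reaches no node of $S$.

Conversely, suppose a least favourable $\kappa$ reaches no node of $S$. Then $\kappa^v\in P_v^S$ at every reached node $v$. At every other node, replace $\kappa^v$ by an element of $P_v^S$. This changes no node probability, so it does not change $J_r^\kappa$. ∎

Say that $\kappa$ **supports $\pi$ at $v$** if
$$J_v^\kappa(s)\ge z_v+\pi\cdot(s-s_v)\quad\text{for all }s.$$
Since $J_v^\kappa\le Q_v$, this is equivalent to $J_v^\kappa(s_v)=z_v$ together with $\pi\in\partial J_v^\kappa(s_v)$. It depends only on the part of $\kappa$ in the subtree of $v$. Supporting $0$ at the root is the same as being least favourable.

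**Lemma 3.**

(i) $\pi\in D_v$ if and only if some strategy supports $\pi$ at $v$.

(ii) If $J_v^\kappa(s_v)=z_v$, then $\kappa$ supports some price at $v$. Moreover, $D_v\ne\emptyset$.

(iii) Let $v$ be a non-leaf node. Then $\kappa$ supports $\pi$ at $v$ if and only if there is a local solution $(\kappa^v,(\pi_c))$ for $\pi$ such that $\kappa$ supports $\pi_c$ at $c$ whenever $\kappa^v_c>0$.

*Proof.* (i) This is Lemma 1 with $B=E_v$.

(ii) By (A3), either $J_v^\kappa$ is polyhedral or $s_v$ is interior to its domain. In both cases it has a subgradient at $s_v$. Lemma 1 with $B=\{s_v\}$ gives a strategy with $J_v^\kappa(s_v)=z_v$, so $D_v\neq\emptyset$ by (i).

(iii) Write $p=\kappa^v$. Suppose the stated local solution exists. For $(s,x)\in\operatorname{dom}f_v$,
$$f_v(s,x)\ge f_v(s_v,x_v)+\pi\cdot(s-s_v)-\sum_cp_c\pi_c\cdot(x-x_v),$$
and for each child $c$,
$$p_cJ_c^\kappa(x)\ge p_cz_c+p_c\pi_c\cdot(x-x_v).$$
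Since $p\in F_v$, we have $f_v(s_v,x_v)+\sum_cp_cz_c=z_v$. Adding the inequalities and minimizing over $x$ shows that $\kappa$ supports $\pi$.

Conversely, suppose $\kappa$ supports $\pi$. Then
$$z_v\le J_v^\kappa(s_v)\le f_v(s_v,x_v)+\sum_cp_cJ_c^\kappa(x_v)\le f_v(s_v,x_v)+\sum_cp_cz_c\le z_v.$$
Equality holds throughout. Thus $p\in F_v$, and $J_c^\kappa(x_v)=z_c$ whenever $p_c>0$. Also, $(s_v,x_v)$ minimizes
$$f_v(s,x)+\sum_{c:\,p_c>0}p_cJ_c^\kappa(x)-\pi\cdot s.$$

By (A3), the sum rule applies. It gives $\pi_c\in\partial J_c^\kappa(x_v)$, for $p_c>0$, with $(\pi,-\sum p_c\pi_c)\in G_v$. The strategy $\kappa$ supports each of these $\pi_c$, so $\pi_c\in D_c$ by (i). When $p_c=0$, choose any $\pi_c\in D_c$, using (ii). ∎

Given a local solution $(p,(\pi_c))$ for $\pi$, we can use $p$ at $v$ and, by (i), a strategy supporting $\pi_c$ in the subtree of each child $c$. By (iii), the result supports $\pi$. We call this *gluing*. Together with the other direction of (iii), it gives
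$$R_v(\{\pi\})=\{\kappa^v:\kappa\text{ supports }\pi\text{ at }v\}.\tag{4}$$
In particular, $\pi\in D_v$ exactly when $R_v(\{\pi\})\ne\emptyset$.

**Lemma 4.**

(i) A least favourable strategy that reaches $v$ supports some $\pi\in W_v$ at $v$.

(ii) If $\kappa'$ supports some $\pi\in W_v$ at $v$, then some least favourable strategy reaches $v$ and agrees with $\kappa'$ on the subtree of $v$.

*Proof.* Both statements hold at the root. Assume them at $v$, and let $c\in C(v)$.

(i) A least favourable $\kappa$ that reaches $c$ also reaches $v$, so it supports some $\pi\in W_v$. Lemma 3(iii) gives a local solution for $\pi$ with $p_c=\kappa_c^v>0$, and $\kappa$ supports its component $\pi_c$. By (3), $\pi_c\in W_c$.

(ii) Let $\kappa'$ support $\pi_c\in W_c$. Take a local solution for some $\pi\in W_v$ that witnesses (3), so $p_c>0$. Glue, using $\kappa'$ in the subtree of $c$. The result supports $\pi$ at $v$. By induction it extends to a least favourable strategy that reaches $v$, and hence $c$. ∎

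**Proof of Theorem 1.** Part (a) follows from (4) and Lemma 4.

For (b), suppose the removable node $u$ is ineffective. By Lemma 2, some least favourable $\kappa$ does not reach $u$. Let $(v,c)$ be the first edge on the path to $u$ with $\kappa_c^v=0$. Then $\kappa$ reaches $v$, so $\kappa^v\in R_v(W_v)$ by (a). This edge is not price-effective.

Conversely, suppose an edge $(v,c)$ on the path is not price-effective. By (a), some least favourable $\kappa$ has $\kappa_c^v=0$. It does not reach $u$, so $u$ is ineffective by Lemma 2.

For (c), we claim that $D_v^S$ is the set of prices supported at $v$ by a strategy that, started at $v$, reaches no node of $S$. This is trivial if $v\in S$. At other leaves it is Lemma 3(i). At the remaining nodes it follows by induction from Lemma 3(iii) and gluing. Apply the claim at the root and use Lemma 2. ∎

## 5. The scope of the conditional test

**Proposition 1.** An edge $(v,c)$ is conditionally effective if and only if $p_c>0$ for every $p\in R_v(D_v)$.

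*Proof.* If $c$ is not removable, both statements hold. Otherwise, apply Lemma 1 with $B=\{s_v\}$ and with $P_v^c$ in place of $P_v$. It shows that $\delta(v,c)=0$ exactly when some $\kappa$ has $\kappa_c^v=0$ and $J_v^\kappa(s_v)=z_v$. By Lemma 3(i), (ii) and (4), this says that some $p\in R_v(D_v)$ has $p_c=0$. ∎

The three tests therefore examine three nested sets:
$$R_v(W_v)\ \subseteq\ R_v(D_v)\ \subseteq\ F_v.\tag{5}$$
The identifiable conditions of [2] need the sign of $p_c$ to be constant on the largest set. Conditional effectiveness is decided by the middle set. Path effectiveness is decided by the smallest.

**Corollary 1.** Consider a removable path and arbitrary closed convex ambiguity sets.

(a) If all its edges are conditionally effective, the path is effective.

(b) If one of its edges $(v,c)$ has $p_c=0$ for all $p\in R_v(D_v)$, the path is ineffective.

(c) Suppose that at each of its edges $(v,c)$, either $D_v$ is a singleton or all $p\in F_v$ agree on whether $p_c>0$. Then the path is effective if and only if all its edges are conditionally effective.

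The set $D_v$ is a singleton at the root and whenever $Q_v$ is differentiable at $s_v$.

*Proof.* Part (a) follows from Proposition 1, (5) and Theorem 1(b).

In (b), no least favourable strategy reaches $c$, by (5) and Theorem 1(a). Apply Lemma 2.

For (c), suppose the path is effective. Every least favourable strategy reaches its leaf, so at each edge $R_v(W_v)$ is nonempty and has $p_c>0$ throughout. If $D_v$ is a singleton, then $W_v=D_v$. In the other case, $p_c>0$ on all of $F_v$. Either way, the edge is conditionally effective by Proposition 1. The converse is (a). ∎

By (5) and [2, Lemma 1], parts (a) and (b) contain both implications of [2, Theorem 1] for removable paths.

**Example (the converse of (a) fails).** The root chooses $x\in[-1,1]$ at cost $\lambda|x|$, where $\lambda\ge0$. Its only child $v$ passes $x$ at no cost to three leaves with costs $x$, $-x$ and $2$. Let $P_v$ be the TV ball of radius $1/2$ around the uniform distribution. Then
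$$Q_v(x)=\tfrac53+\tfrac16|x|,$$
and $x=0$ is the unique optimum.

Removing the first leaf changes $Q_v$ to $\frac53-\frac16x$. The value at $x=0$ is unchanged, so this leaf is conditionally ineffective. But the optimal value falls by $\max\{\frac16-\lambda,0\}$. Hence **for $\lambda<1/6$ the path is effective although its last edge is conditionally ineffective**.

The optimal policy, the set $F_v$ and all value functions are independent of $\lambda$. No test that uses only these data can be exact. Theorem 1 detects the threshold: here $W_v=[-\lambda,\lambda]\cap[-\frac16,\frac16]$, and a local solution has $p_1=0$ exactly when $\pi=-\frac16$.

This failure is not special to TV balls.

**Proposition 2.** Let $P$ be a closed convex ambiguity set whose members do not all have the same support. There is a three-stage linear problem with scalar state, a unique optimal policy and last-stage ambiguity set $P$ in which an effective removable path has a conditionally ineffective edge.

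*Proof.* Choose $c$ with $\min_Pp_c=0<\eta:=\max_Pp_c$. The root chooses $x\in[-1,1]$ at cost $-\eta x/2$. Its only child passes $x$ on and has ambiguity set $P$. Leaf $c$ costs $x$, and the other leaves cost $0$.

The objective is $\eta|x|/2$. At its minimizer $x=0$ all leaves cost $0$, so the edge to $c$ is conditionally ineffective. After removing $c$, the objective is $-\eta x/2$, whose minimum is negative. ∎

Conversely, if at every non-root node the members of $P_v$ have a common support, Corollary 1(c) gives the equivalence.

## 6. A sharp bound on the drop in value

**Theorem 2.** Suppose the ambiguity sets are TV balls. Let $r=v_1,\dots,v_T=\ell$ be a removable path whose edges are all conditionally effective. Write $\delta_t=\delta(v_t,v_{t+1})$ when $v_{t+1}$ is removable. For $t\le T-2$, let $L_t>0$ satisfy
$$Q_{v_{t+1}}(x)-Q_j(x)\le L_t\qquad\text{for all }x\in K_{v_t},\ j\in C(v_t).$$
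Put $e_{T-1}=\delta_{T-1}$ and, going backward,
$$e_t=\begin{cases}\dfrac{\delta_t\,e_{t+1}}{L_t+e_{t+1}}&\text{if }v_{t+1}\text{ is removable},\\[2ex] e_{t+1}\min_{p\in P_{v_t}}p_{v_{t+1}}&\text{otherwise}.\end{cases}$$
Then
$$V-V^\ell\ge e_1>0.$$
For every $T\ge2$, every $\delta_{T-1}>0$ and all $0<\delta_t\le L_t$ $(t\le T-2)$, equality holds in some linear instance.

*Proof of the bound.* We show by backward induction that $Q_{v_t}^\ell(s_{v_t})\le z_{v_t}-e_t$. For $t=T-1$ this is the definition of $\delta_{T-1}$.

For the induction step, write $v=v_t$, $c=v_{t+1}$, $e=e_{t+1}$ and $L=L_t$. For $p\in P_v$, define the convex function
$$\Phi_p(x)=f_v(s_v,x)+\sum_jp_jQ_j^\ell(x)$$
on the feasible $x$. The induction hypothesis gives
$$\Phi_p(x_v)\le z_v-p_ce.\tag{6}$$
If $c$ is not removable, this completes the step, and $\min_{P_v}p_c>0$ by compactness.

Suppose $c$ is removable, so $q_c\le\gamma$. A probability vector $p$ lies in $P_v$ exactly when $\sum_j\min(p_j,q_j)\ge1-\gamma$. Given $p\in P_v$, form $p'$ by moving the mass $p_c$ to the other children, first filling their deficits $(q_j-p_j)^+$. If all these deficits are filled, then $\sum_j\min(p'_j,q_j)=1-q_c\ge1-\gamma$. Otherwise that sum has not decreased. Thus $p'\in P_v^c$, and for all $x\in K_v$,
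$$\sum_jp_jQ_j(x)\le\sum_jp'_jQ_j(x)+Lp_c.$$

Let $x'$ be $\varepsilon$-optimal in the problem defining $Q_v^c(s_v)$. Since $Q_j^\ell\le Q_j$, every $p\in P_v$ satisfies
$$\Phi_p(x')\le z_v-\delta_t+\varepsilon+Lp_c.\tag{7}$$
Put $\tau=e/(L+e)$, and combine (6) and (7) with weights $1-\tau$ and $\tau$. The terms in $p_c$ cancel, so convexity gives
$$\Phi_p\big((1-\tau)x_v+\tau x'\big)\le z_v-\tau(\delta_t-\varepsilon)\qquad\text{for all }p\in P_v.$$
Letting $\varepsilon\downarrow0$ completes the induction.

*Proof of sharpness.* Take $\gamma=1$ everywhere, $(w_0,\sigma_0)=(0,1)$ and $L_0=0$.

For $t\le T-2$, node $v_t$ receives $(w_{t-1},\sigma_{t-1})\in[0,1]^2$. It chooses $w_t,\sigma_t\ge0$ with $w_t+\sigma_t=\sigma_{t-1}$, and pays $L_{t-1}w_{t-1}-\delta_tw_t$. Its children are $v_{t+1}$ and a node with zero cost-to-go.

Node $v_{T-1}$ pays $L_{T-2}w_{T-2}$ and passes $\sigma_{T-2}$ to two leaves. Leaf $\ell$ costs $0$, and the other leaf costs $-\delta_{T-1}\sigma_{T-2}$.

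Since $\delta_t\le L_t$, we have $Q_{v_t}=L_{t-1}w_{t-1}$, and the policy $w\equiv0$ is optimal. Under this policy the conditional drops are exactly $\delta_t$.

After removing $\ell$, backward induction gives $Q_{v_t}^\ell=L_{t-1}w_{t-1}-e_t\sigma_{t-1}$, because
$$\min_{0\le w\le\sigma}\Big[-\delta_tw+\max\{0,\ L_tw-e_{t+1}(\sigma-w)\}\Big]=-\frac{\delta_te_{t+1}}{L_t+e_{t+1}}\,\sigma.$$
Hence $V-V^\ell=e_1$. ∎

Convexity cannot be dropped from Theorem 2 or Corollary 1(a). In this instance with $T=3$, restrict $w_1$ to $\{0,1\}$. Both edges remain conditionally effective, but $V^\ell=V=0$.

## 7. A complete explicit test for scalar states

Suppose every state passed between nodes is a real number, as in a single inventory or reservoir. Other decisions within a stage may have any dimension, since they are minimized out in $f_v$.

Each $D_j$ is now a nonempty closed interval with endpoints $a_j\le b_j$, possibly infinite. For a fixed non-leaf node $v$, write $a=(a_j)_{j\in C(v)}$ and $b=(b_j)_{j\in C(v)}$. Let $a^{c,t}$ and $b^{c,t}$ be these vectors with entry $c$ replaced by $t$. Put $F_v^c=\{p\in F_v:p_c=0\}$.

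**Theorem 3.** Suppose $W_v$ is a nonempty closed interval, as it is at the root. Then
$$Y=\{y:(\pi,-y)\in G_v\text{ for some }\pi\in W_v\}$$
is a nonempty closed interval. Let $y^-\le y^+$ be its endpoints. In (8) and (9), omit any inequality whose right side is infinite.

**(a)** For any ambiguity set, the edge $(v,c)$ fails to be price-effective exactly when
$$F_v^c\ne\emptyset,\qquad\max_{p\in F_v^c}p\cdot b\ge y^-,\qquad\min_{p\in F_v^c}p\cdot a\le y^+.\tag{8}$$

**(b)** If the edge is price-effective, then $W_c$ is the nonempty closed interval
$$W_c=\Big\{t\in D_c:\ \max_{p\in F_v}p\cdot b^{c,t}\ge y^-,\quad\min_{p\in F_v}p\cdot a^{c,t}\le y^+\Big\}.\tag{9}$$

**(c)** Suppose the ambiguity sets are TV balls and the tree has $N$ nodes. Given the optimal policy and the values $z_v$, all paths can be classified using:

- for each node $v$, at most four linear optimizations over the planar set $G_v$ intersected with a strip; and
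- $O(N\log^2N)$ further arithmetic operations and comparisons in total.

If $f_v$ is the value of a one-stage linear program, then $G_v$ is a linear image of its set of optimal dual solutions. The optimizations in (c) are then linear programs of one-stage size.

*Proof of (a) and (b).* The set $Y$ is convex, and it is nonempty by (4). In the polyhedral case it is a projection of a polyhedron. In the other case of (A3), $W_v$ is compact and $G_v$ is closed. So $Y$ is closed in both cases.

We first deal with infinite endpoints. If $b_j=+\infty$, then $E_j\subseteq(-\infty,x_v]$. By (A2), $x\le x_v$ on $\operatorname{dom}f_v$. Therefore $G_v+(\{0\}\times[0,\infty))\subseteq G_v$, and $y^-=-\infty$. Similarly, $a_j=-\infty$ implies $y^+=+\infty$. Every inequality that is not omitted thus has finite data.

For a nonempty compact convex $F\subseteq F_v$, the set
$$I(F)=\Big\{\sum_jp_j\pi_j:\ p\in F,\ \pi_j\in D_j\Big\}$$
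is a continuous image of a convex set, so it is an interval. It meets $Y$ exactly when it contains a point $\ge y^-$ and a point $\le y^+$. That is,
$$I(F)\cap Y\ne\emptyset\iff\max_{p\in F}p\cdot b\ge y^-\ \text{ and }\ \min_{p\in F}p\cdot a\le y^+.\tag{10}$$
By (2), the left side says that $F$ meets $R_v(W_v)$. Taking $F=F_v^c$ proves (a).

If the edge is price-effective, the condition $p_c>0$ in (3) holds automatically, and $W_c\ne\emptyset$. Applying the argument for (10) with $F=F_v$ and with $D_c$ replaced by $\{t\}$ gives (9). Both functions of $t$ in (9) are continuous and nondecreasing, so $W_c$ is a closed interval.

*Proof of (c).* We make two passes through the tree.

*Backward pass.* At a leaf, $D_v=\{\pi:(\pi,0)\in G_v\}$. At another node, apply (4) and (10) to single prices. This gives
$$D_v=\{\pi:(\pi,-y)\in G_v\text{ for some real }y\text{ with }\underline y\le y\le\overline y\},$$
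where $\underline y=\min_{F_v}p\cdot a$ and $\overline y=\max_{F_v}p\cdot b$. We set $\underline y=-\infty$ if some $a_j=-\infty$, and $\overline y=+\infty$ if some $b_j=+\infty$. Finding the endpoints of $D_v$ takes two optimizations.

*Forward pass.* Two more optimizations give $y^-$ and $y^+$. Test each edge by (8). If it fails to be price-effective, every removable path through it is ineffective. Otherwise compute $W_c$ by (9) and continue. By Theorem 1(b), this classifies all paths.

It remains to evaluate (8) and (9) for all $n$ children of a node in $O(n\log^2(n+1))$ operations.

Since $\frac12\|p-q\|_1=1-\sum_j\min(p_j,q_j)$, the TV ball is
$$P_v=\Big\{\gamma\nu+m:\ \nu\text{ is a probability vector},\ 0\le m\le q,\ \sum_jm_j=1-\gamma\Big\}.$$
Sort the $z_j$ and choose $\theta$ with $q(z>\theta)\le1-\gamma\le q(z\ge\theta)$. Put
$$H=\operatorname*{argmax}_jz_j,\quad A=\{j:z_j>\theta\},\quad B=\{j:z_j=\theta\},\quad\rho=1-\gamma-q(A).$$
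We have $m\cdot z=\theta(1-\gamma)+\sum_jm_j(z_j-\theta)$. Hence $F_v$ consists of the vectors $\gamma\nu+m$ above for which $\nu$ is supported on $H$, $m=q$ on $A$, and $m=0$ outside $A\cup B$. It follows that
$$\max_{p\in F_v}p\cdot b=\gamma\max_{j\in H}b_j+\sum_{j\in A}q_jb_j+\max\Big\{\sum_{j\in B}m_jb_j:\ 0\le m_j\le q_j,\ \sum_{j\in B}m_j=\rho\Big\}.\tag{11}$$
The last term is found by assigning the mass $\rho$ in decreasing order of $b_j$.

The set $F_v^c$ is nonempty exactly when all three of the following hold:

- $\gamma=0$ or $H\ne\{c\}$;
- $c\notin A$ or $q_c=0$;
- $q(B\setminus\{c\})\ge\rho$.

In that case the maximum over $F_v^c$ is (11) with $c$ deleted, the first term being zero if $\gamma=0$.

Sort the $b_j$ once. Store the two largest values on $H$, the sum over $A$, and the prefix sums of $q_j$ and $q_jb_j$ on $B$. After one entry is deleted or changed, the sorted list consists of at most three blocks of the original list and at most one new item. Binary search in the prefix sums therefore evaluates the modified (11) in $O(\log(n+1))$ operations.

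The greedy solution depends only on the order of the entries. Hence the nondecreasing function $t\mapsto\max_{F_v}p\cdot b^{c,t}$ is piecewise affine, with breakpoints among the $b_j$. A binary search over these breakpoints, followed by one linear equation, finds the set on which it is at least $y^-$. This costs $O(\log^2(n+1))$ per child.

The conditions involving $a$ are symmetric. Summing over all nodes proves (c). ∎

## 8. Hardness for unrestricted state dimension

The conditions in [1, 2] are evaluated by sorting values and adding probabilities, which can be done in the parallel complexity class NC. The next result shows that no test of that kind is complete in general, unless NC = P.

**Theorem 4.** Fix a rational $\gamma\in(0,1)$. Deciding whether a removable scenario is effective is P-hard under logspace reductions. This holds for two-stage linear problems with a TV ball of radius $\gamma$ and positive nominal probabilities, even when an optimal policy and a least favourable distribution are given.

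*Proof.* We reduce from the monotone circuit value problem, which is P-complete [8], using its standard linear encoding.

Give each of the $k$ gates a variable in $[0,1]$ and fix the inputs. Impose $y\le y'$ and $y\le y''$ at an AND gate, $y\le y'+y''$ at an OR gate, and $y=1$ at the output. This system is feasible exactly when the circuit outputs 1. Write it, including the upper bounds, as $Ay\ge b$, $y\ge0$.

Let $A_j$ be the columns of $A$. Put $u_j=kA_j-b$ for $j\le k$, and $u_{k+1}=-b$. The substitution $y_j=k\nu_j$ shows that the system is feasible exactly when some convex combination $\sum_j\nu_ju_j$ is nonnegative. Repeat vectors if necessary so that their number $m$ satisfies $\varepsilon:=\gamma/m<1-\gamma$. Put $u_0=0$, and let $d$ be the dimension of these vectors.

The root chooses $x\in[0,1]^d$ at no cost. For $0\le j\le m$, leaf $j$ has cost $u_j\cdot x$ and nominal probability $\varepsilon$. One more leaf has constant cost $M=1+\max_j\|u_j\|_1$ and nominal probability $1-\gamma-\varepsilon$.

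By the description of the TV ball in Section 7, the objective is
$$(1-\varepsilon)M+\varepsilon\max_{0\le j\le m}u_j\cdot x.$$
Thus $x=0$ is optimal. The distribution with mass $\varepsilon$ on leaf $0$ and $1-\varepsilon$ on the leaf of cost $M$ is least favourable.

Leaf $0$ is removable, and removing it deletes $j=0$ from the maximum. It is therefore ineffective exactly when
$$\min_{x\in[0,1]^d}\ \max_{1\le j\le m}u_j\cdot x\ge0.$$
By the minimax theorem, this holds exactly when some convex combination of $u_1,\dots,u_m$ is nonnegative, that is, when the circuit outputs 1. The construction uses logarithmic space, and P is closed under complement. ∎
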